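\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Map}{Map}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

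\title{Genus $1$ curves in Severi--Brauer varieties via Dirichlet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Antieau, Auel and Scavia showed that a Severi--Brauer variety of dimension at least $2$ over a number field always contains a twisted elliptic normal curve, so that genus $1$ curves split all Brauer classes over number fields. We give a short proof by classical number theory. The curve is the twist of a suitable elliptic curve by the corestriction of a single Kummer class, which is supplied by Dirichlet's theorem on primes.
\end{abstract}

\section{Introduction}

\paragraph{Splitting Brauer classes by curves.}
Let $X$ be a Severi--Brauer variety over a field $k$, with class $\alpha\in\Br(k)$. A smooth projective geometrically connected curve $C$ \emph{splits} $\alpha$ if $\alpha$ vanishes over $k(C)$, which happens exactly when $C$ maps to $X$. The index of $\alpha$ then divides the degree of every divisor on $C$, including the canonical one. This bounds the index in terms of the genus, unless the genus is $1$.

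\paragraph{The question of Clark and Saltman.}
Clark and Saltman asked whether a splitting curve of genus $1$ always exists. It does in index at most $5$, by Swets~\cite{Swets} and de Jong--Ho~\cite{dJH}, and in index $7$ over global fields, by Antieau--Auel~\cite{AA}. Reichstein and Scavia~\cite{RS} found counterexamples over iterated Laurent series fields. A fuller history is given in \cite[\S1]{AAS}.

The case of number fields was settled by Antieau, Auel and Scavia~\cite{AAS}, whose proof is the only earlier one known to us. They fiber a Hilbert scheme of curves in $X$ over the $j$-line, and use deformation theory and resolution of singularities to obtain a smooth compactification with a rational point. They then move this point off the boundary by combining Harari's fibration method with a recent theorem of Demeio on the Brauer--Manin obstruction for homogeneous spaces with finite solvable stabilizers; see \cite[\S3]{AAS}.

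\paragraph{Main results.}
The purpose of this note is to prove the main theorem of \cite{AAS}, in both of its forms, without these tools.

\begin{theorem}[{\cite[Theorem 1.1]{AAS}}]\label{thm:split}
Each Brauer class over a number field is split by some genus $1$ curve.
\end{theorem}

If $X$ has dimension $n-1\geq 2$, a \emph{twisted elliptic normal curve} in $X$ is a closed $k$-subscheme which over $\kbar$ becomes a smooth connected genus $1$ curve, embedded in $X_{\kbar}\cong\bP^{n-1}_{\kbar}$ by a complete linear system of degree $n$.

\begin{theorem}[{\cite[Theorem 1.2]{AAS}}]\label{thm:main}
Over a number field, each Severi--Brauer variety of dimension $n-1\geq 2$ contains a twisted elliptic normal curve.
\end{theorem}

We deduce this from a sufficient condition for a given elliptic curve to occur as the Jacobian.

\begin{theorem}\label{thm:criterion}
Let $X$ be a Severi--Brauer variety of dimension $n-1\geq 2$ over a number field $k$, with class $\alpha$. Suppose that $E$ is an elliptic curve over $k$ such that
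\begin{itemize}
\item[{\em (i)}] the absolute Galois group of $k$ acts transitively on the injective homomorphisms $\mu_n\to E[n]$;
\item[{\em (ii)}] $E[n]\cong\mu_n\times\bZ/n\bZ$ over $k_v$, for every place $v$ with $\alpha_v\neq 0$.
\end{itemize}
Then $X$ contains a twisted elliptic normal curve with Jacobian $E$.
\end{theorem}

If the Galois image on $E[2n]$ contains $\SL(E[2n])$, a condition which implies (i), this also follows from \cite[Theorem 1.3 and Proposition 4.9]{AAS}. We do not reprove the two further results of that paper, on the local-global principle and on weak approximation \cite[Theorems 1.3 and 1.4]{AAS}.

\paragraph{Proof sketch of Theorem~\ref{thm:main}.}
Twisting $E\subset\bP^{n-1}$ by a class $\xi\in H^1(k,E[n])$ gives a twisted elliptic normal curve in a Severi--Brauer variety, whose Brauer class is denoted $\Ob(\xi)$. We have to solve $\Ob(\xi)=\alpha$. Tate curves satisfy the local condition in (ii), so Hilbert's irreducibility theorem provides $E$ satisfying (i) and (ii). Let $L$ be the field of definition of an injection $\iota\colon\mu_n\to E[n]$. We look for a solution of the form
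\[
\xi=\cores_{L/k}(\iota_*x),\qquad x\in L^\times/L^{\times n}=H^1(L,\mu_n).
\]
The equation has local solutions of this form (Proposition~\ref{prop:local}). By Dirichlet's theorem, some $x\in L^\times$ matches them at the bad places and is a unit at all other primes but one. Then $\Ob(\xi)$ and $\alpha$ agree at all places of $k$ but one, and reciprocity forces them to be equal.

\paragraph{Sources of the method.}
The map $\Ob$ is O'Neil's period-index obstruction~\cite{ONeil}. Following a suggestion of Clark, Antieau and Auel used it to split cyclic classes when $E[n]\cong\mu_n\times\bZ/n\bZ$ over the ground field \cite[Theorem C]{AA}. They also used curves with split multiplicative reduction over local fields \cite[Example 2.4]{AA}. The ideas of letting the Jacobian vary and of exploiting a large Galois image appear in \cite{AAS}. Sharif~\cite{Sharif} and Clark--Sharif~\cite{CS} corestricted Kummer classes of prime elements from torsion fields to build curves of prescribed period and index. The use of one auxiliary prime together with reciprocity goes back to Hasse's work on quadratic forms, and Clark applied reciprocity to $\Ob$ at a last remaining place in \cite[Proposition 6]{Clark}. The ingredient added here is that, with $L$ chosen as above, one Kummer class already accounts for all local Brauer classes.

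\paragraph{Notation.}
All fields have characteristic zero, and $n\geq 3$. We write $\Gamma_K=\Gal(\Kbar/K)$, and regard $\mu_n$ and $E[n]$ as Galois modules. We identify $H^1(K,\mu_n)$ with $K^\times/K^{\times n}$ and $H^2(K,\mu_n)$ with $\Br(K)[n]$. We identify $\bZ/m\bZ$ with $\frac1m\bZ/\bZ$, so that $H^1(K,\bZ/m\bZ)$ is the group of characters $\Gamma_K\to\bQ/\bZ$ killed by $m$. An \emph{$\ell$-adic field} is a finite extension of $\bQ_\ell$.

\section{Twisted elliptic normal curves from Kummer classes}\label{sec:kummer}

Throughout this section, $E$ is an elliptic curve over a field $k$, and $K$ is a field extension of $k$.

\subsection{Preliminaries on the obstruction map}

Embed $E$ in $\bP^{n-1}_k$ by $|n\cdot 0_E|$. Translations by $n$-torsion points preserve this linear system, so they extend to an injective $\Gamma_k$-equivariant homomorphism $h\colon E[n]\to\PGL_n(\kbar)$. Let $\Theta\subset\SL_n(\kbar)$ be the inverse image of $h(E[n])$. It is a finite group with an action of $\Gamma_k$, and a central extension
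\begin{equation}\label{eq:theta}
1\longrightarrow\mu_n\longrightarrow\Theta\longrightarrow E[n]\longrightarrow 0.
\end{equation}
Commutators in $\Theta$ define an alternating pairing $e\colon E[n]\times E[n]\to\mu_n$. This pairing is perfect \cite[\S1, Theorem 1]{Mumford}; up to sign it is the Weil pairing. The connecting map of \eqref{eq:theta} is the \emph{obstruction map}
\[
\Ob\colon H^1(K,E[n])\longrightarrow\Br(K)[n].
\]
It commutes with extension of $K$. The following facts are known, see \cite{ONeil} for (1) and \cite{Zarhin} for (2).

\begin{lemma}\label{lem:ob}
\leavevmode
\begin{enumerate}
\item[{\em (1)}] Let $X$ be a Severi--Brauer variety of dimension $n-1$ over $k$. If its class is $\Ob(\xi)$ for some $\xi\in H^1(k,E[n])$, then $X$ contains a twisted elliptic normal curve with Jacobian $E$.
\item[{\em (2)}] For $\xi,\eta\in H^1(K,E[n])$ we have $\Ob(\xi+\eta)=\Ob(\xi)+\Ob(\eta)+\xi\cup_e\eta$, where $\cup_e$ is the cup product induced by $e$.
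\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\Ob$ is the composite of $h_*$ with the connecting map $H^1(k,\PGL_n)\to\Br(k)$. The latter is injective, because Brauer equivalent algebras of the same degree are isomorphic \cite[Chapter X, \S\S5--6]{SerreLF}. So $X$ is the form of $\bP^{n-1}$ defined by $h_*\xi$. That is, for a cocycle $(\xi_\sigma)$ representing $\xi$, there is an isomorphism $f\colon\bP^{n-1}_{\kbar}\to X_{\kbar}$ with $\sigma(f)=f\circ h(\xi_\sigma)$ for all $\sigma\in\Gamma_k$. Since $h(\xi_\sigma)$ preserves $E_{\kbar}$, the curve $f(E_{\kbar})$ is Galois stable, and it descends to a twisted elliptic normal curve in $X$. This curve is a twist of $E$ by translations, so its Jacobian is $E$.

(2) Let $(s_\sigma)$ and $(t_\sigma)$ be continuous lifts to $\Theta$ of cocycles representing $\xi$ and $\eta$. Then $\Ob(\xi)$ is the class of $\partial s(\sigma,\tau)=s_\sigma\,\sigma(s_\tau)\,s_{\sigma\tau}^{-1}$, and $(t_\sigma s_\sigma)$ lifts $\xi+\eta$. Moving $s_\sigma$ past $\sigma(t_\tau)$ gives
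\[
\partial(ts)(\sigma,\tau)=e(\xi_\sigma,\sigma\eta_\tau)\,\partial s(\sigma,\tau)\,\partial t(\sigma,\tau).\qedhere
\]
\end{proof}

\subsection{Corestrictions of Kummer classes}

Let $Y$ be the finite set of injective homomorphisms $\iota\colon\mu_n\to E[n]$, with the Galois action $\sigma\iota=\sigma\circ\iota\circ\sigma^{-1}$. Let $L$ be the corresponding \'etale $k$-algebra. Thus $L_K=L\otimes_kK$ is the algebra of $\Gamma_K$-equivariant functions $Y\to\Kbar$. It is the product of the fields of definition $K_\iota$, where $\iota$ runs through representatives of the $\Gamma_K$-orbits in $Y$.

The Kummer map for $L_K$ and the equivariant homomorphism $\Map(Y,\mu_n)\to E[n]$, $g\mapsto\sum_{\iota}\iota(g(\iota))$, define a homomorphism
\[
\Phi\colon L_K^\times\longrightarrow H^1(K,\Map(Y,\mu_n))\longrightarrow H^1(K,E[n]).
\]
It kills $n$th powers and commutes with extension of $K$. Explicitly, if $y\colon Y\to\Kbar^\times$ is any function with $y^n=x$, then $\Phi(x)$ is the class of the cocycle
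\begin{equation}\label{eq:cocycle}
\sigma\longmapsto\sum_{\iota\in Y}\iota\left(\frac{\sigma(y(\sigma^{-1}\iota))}{y(\iota)}\right).
\end{equation}
Under Shapiro's isomorphism, summing over an orbit induces corestriction. Hence on each factor $K_\iota^\times$ of $L_K^\times$ we have
\begin{equation}\label{eq:cores}
\Phi(x)=\cores_{K_\iota/K}(\iota_*x).
\end{equation}

\begin{lemma}\label{lem:good}
Let $K$ be an $\ell$-adic field with $\ell\nmid n$, whose inertia group $I$ acts trivially on $\Theta$. If all values of $x\in L_K^\times$ are units, then $\Ob(\Phi(x))=0$.
\end{lemma}

\begin{proof}
The group $I$ acts trivially on $\mu_n$ and $E[n]$, hence on $Y$. The values of $x$ are therefore units in the maximal unramified extension of $K$, and so are their $n$th roots. Thus \eqref{eq:cocycle} vanishes on $I$ and factors through $\Gamma_K/I\cong\widehat{\bZ}$. As \eqref{eq:theta} is a sequence of $\Gamma_K/I$-groups, $\Ob(\Phi(x))$ is inflated from $H^2(\widehat{\bZ},\mu_n)=0$.
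\end{proof}

\subsection{Local solutions in the presence of full level structure}

Let $K$ be $\bR$ or an $\ell$-adic field. By local class field theory, the pairing
\begin{equation}\label{eq:lcft}
K^\times/K^{\times m}\times H^1(K,\bZ/m\bZ)\longrightarrow\bQ/\bZ,\qquad\langle a,\chi\rangle_K=\inv_K(a\cup\chi),
\end{equation}
is perfect for every $m$; see \cite[Chapter XIV]{SerreLF}, the real case being immediate. If $K'/K$ is a finite extension of $\ell$-adic fields and $a\in K^\times$, then $\langle a,\cores_{K'/K}\chi'\rangle_K=\langle a,\chi'\rangle_{K'}$. This follows from the projection formula, since corestriction preserves local invariants.

\begin{lemma}\label{lem:character}
Let $K$ be an $\ell$-adic field, let $m>1$ be a power of a prime $p$, and put $K'=K(\mu_m)$. There is $\chi'\in H^1(K',\bZ/m\bZ)$ such that $\cores_{K'/K}\chi'$ has order $m$.
\end{lemma}

\begin{proof}
We claim that some $a\in K^\times$ is not a $p$th power in $K'$. Suppose otherwise. Then $K'$ contains a $p$th root of a uniformizer of $K$, which generates a ramified extension of degree $p$. So $K'/K$ is ramified, and $\ell=p$. This degree $p$ extension is Galois, because $K'/K$ is abelian, and hence it contains $\mu_p$. As $[K(\mu_p):K]$ divides $p-1$, we get $\mu_p\subset K$. Consequently $K^\times/K^{\times p}$ has dimension $[K:\bQ_p]+2\geq 3$, and by Kummer theory $\Gal(K'/K)$ surjects onto $(\bZ/p\bZ)^3$. This is impossible, since every subgroup of $(\bZ/m\bZ)^\times$ is generated by two elements.

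Such an $a$ has order $m$ in $K'^\times/K'^{\times m}$. Indeed, $a^{m/p}=b^m$ would give $a/b^p\in\mu_{m/p}\subset K'^{\times p}$. By \eqref{eq:lcft} for $K'$, there is $\chi'$ for which $\langle a,\chi'\rangle_{K'}=\langle a,\cores_{K'/K}\chi'\rangle_K$ has order $m$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $K$ be $\bR$ or an $\ell$-adic field, and suppose that $E[n]\cong\mu_n\times\bZ/n\bZ$ as $\Gamma_K$-modules. Then $\Ob\circ\,\Phi\colon L_K^\times\to\Br(K)[n]$ is surjective.
\end{proposition}

\begin{proof}
Fix such an isomorphism, and let
\[
H\subset H^1(K,E[n])=H^1(K,\mu_n)\oplus H^1(K,\bZ/n\bZ)
\]
be the image of $\Phi$, which is a subgroup. The inclusion of the first factor is a $\Gamma_K$-fixed element of $Y$, so $H$ contains $H^1(K,\mu_n)$ by \eqref{eq:cores}.

Let $d$ be the order of the cyclic group $\Br(K)[n]$. We show that $H$ contains a character $\chi\in H^1(K,\bZ/n\bZ)$ of order $d$. For a divisor $m$ of $n$, put $K'=K(\mu_m)$, choose a generator of $\mu_m$, and consider
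\[
\varphi\colon\mu_n\xrightarrow{\ \zeta\mapsto\zeta^{n/m}\ }\mu_m\cong\bZ/m\bZ\subset\bZ/n\bZ.
\]
Then $\iota=(\mathrm{id},\varphi)$ is an element of $Y$ with $K_\iota=K'$, and $\varphi_*$ maps $K'^\times$ onto $H^1(K',\bZ/m\bZ)$ by Kummer theory. Since $H$ contains the first summand, \eqref{eq:cores} gives
\[
\cores_{K'/K}H^1(K',\bZ/m\bZ)\subset H.
\]
If $K=\bR$, then $d=\gcd(n,2)$, and we obtain $\chi$ by taking $m=d$, for which $K'=K$. If $K$ is $\ell$-adic, then $d=n$, and we add the characters given by Lemma~\ref{lem:character} for the prime powers $m$ exactly dividing $n$.

By \eqref{eq:lcft}, there is $a\in H^1(K,\mu_n)$ such that $a\cup\chi$ has order $d$. The pairing $e$ is alternating, so it is trivial on each of the two cyclic factors of $E[n]$. Being perfect, it pairs these factors by a unit multiple of the standard pairing. Hence $\beta=a\cup_e\chi$ generates $\Br(K)[n]$, and by Lemma~\ref{lem:ob}(2) the map $\Ob$ is additive on $H^1(K,\mu_n)$. Choose an integer $j$ with $\Ob(a)+j\beta=\beta$. For every integer $i$, the class $ia+j\chi$ lies in $H$, and Lemma~\ref{lem:ob}(2) gives
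\[
\Ob(ia+j\chi)=i\Ob(a)+\Ob(j\chi)+ij\beta=i\beta+\Ob(j\chi).
\]
As $i$ varies, this runs through all of $\Br(K)[n]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries on number fields}

Let $k$ be a number field. We use three classical global theorems. The first is the theorem of Albert, Brauer, Hasse and Noether, by which the sequence
\begin{equation}\label{eq:abhn}
0\longrightarrow\Br(k)\longrightarrow\bigoplus_v\Br(k_v)\xrightarrow{\ \sum\inv_v\ }\bQ/\bZ\longrightarrow 0
\end{equation}
is exact. Since each $\inv_v$ is injective, a Brauer class that vanishes at all places but possibly one is zero.

The second is Dirichlet's theorem that every ray class of a number field contains prime ideals \cite[Chapter VII, Theorem 13.2]{Neukirch}. It has the following standard consequence.

\begin{lemma}\label{lem:dirichlet}
Let $T$ be a finite set of places of a number field $L$, containing the archimedean ones, and let $x_w\in L_w^\times$ for $w\in T$. There are $x\in L^\times$ and a prime $\mathfrak p\notin T$ such that $x/x_w\in L_w^{\times n}$ for all $w\in T$, and $x$ is a unit at every place outside $T\cup\{\mathfrak p\}$.
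\end{lemma}

\begin{proof}
The subgroups $L_w^{\times n}$ are open. So weak approximation gives $x'\in L^\times$ with $x'/x_w\in L_w^{\times n}$ for all $w\in T$. For the same reason there is a product $\mathfrak m$ of positive powers of the finite primes in $T$ such that every totally positive $z\equiv 1\pmod{\mathfrak m}$ lies in $L_w^{\times n}$ for all $w\in T$. Let $\mathfrak a$ be the part of the fractional ideal $(x')$ supported outside $T$. By Dirichlet's theorem, $z\mathfrak a$ is a prime ideal $\mathfrak p$ for some such $z$. Take $x=zx'$.
\end{proof}

The third is Hilbert's irreducibility theorem with approximation; see \cite[Theorem 1.3]{Ekedahl} or \cite[\S\S3.3--3.5]{SerreTopics}.

\begin{theorem}[Hilbert]\label{thm:hilbert}
Let $B$ be a non-empty open subscheme of an affine space over $k$, and let $\sY\to B$ be finite \'etale with $\sY$ geometrically irreducible. Let $U_v\subset B(k_v)$ be non-empty open subsets, for finitely many places $v$. Then some point of $B(k)$ lies in every $U_v$ and has connected fiber in $\sY$.
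\end{theorem}

\subsection{Proofs of Theorems~\ref{thm:split}, \ref{thm:main} and~\ref{thm:criterion}}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We have $\alpha\in\Br(k)[n]$, and by (i) the algebra $L$ of Section~\ref{sec:kummer} is a number field. Let $S$ be the finite set of places $v$ of $k$ such that $v$ is archimedean, or $v\mid n$, or $\alpha_v\neq 0$, or inertia at $v$ acts non-trivially on $\Theta$. For each $v\in S$ choose $x_v\in L_{k_v}^\times=\prod_{w\mid v}L_w^\times$ with
\[
\Ob(\Phi(x_v))=\alpha_v.
\]
If $\alpha_v=0$, take $x_v=1$. Otherwise $v$ is not complex, and $x_v$ exists by (ii) and Proposition~\ref{prop:local}.

Apply Lemma~\ref{lem:dirichlet} to the set of places of $L$ above $S$. We obtain $x\in L^\times$ and a prime $\mathfrak p$, lying over a place $v_0$ of $k$. Put $\xi=\Phi(x)\in H^1(k,E[n])$. For $v\in S$ we have $\Ob(\xi)_v=\alpha_v$, because $x/x_v$ is an $n$th power. For $v\notin S\cup\{v_0\}$ we have $\Ob(\xi)_v=0=\alpha_v$, by Lemma~\ref{lem:good}. Thus $\Ob(\xi)-\alpha$ vanishes at every place other than $v_0$, and by \eqref{eq:abhn} it is zero. Lemma~\ref{lem:ob}(1) now gives the required curve.
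\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha\in\Br(k)$ be the class of the given variety. It suffices to find $E$ satisfying conditions (i) and (ii) of Theorem~\ref{thm:criterion}. Let $\sE$ be the elliptic curve $y^2=x^3+ax+b$ over
\[
B=\{4a^3+27b^2\neq 0\}\subset\bA^2_k,
\]
and let $\sY\to B$ be the finite \'etale scheme of injective homomorphisms $\mu_n\to\sE[n]$.

We check that $\sY$ is geometrically irreducible. Fix an embedding $k\subset\bC$ and a generator of $\mu_n$. Then $\sY(\bC)$ is the space of triples $(a,b,P)$ with $P\in\sE_{a,b}(\bC)$ of exact order $n$. To a positively oriented basis $(\omega_1,\omega_2)$ of a lattice $\Lambda\subset\bC$, attach the triple
\[
a=-\tfrac14g_2(\Lambda),\qquad b=-\tfrac14g_3(\Lambda),\qquad P=\bigl(\wp_\Lambda(\omega_1/n),\tfrac12\wp_\Lambda'(\omega_1/n)\bigr).
\]
This is a continuous map from a connected space to $\sY(\bC)$. It is surjective, by the uniformization theorem and because $\SL_2(\bZ)$ acts transitively on the elements of order $n$ in $(\bZ/n\bZ)^2$. So $\sY_{\bC}$ is smooth and connected, hence irreducible.

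For each of the finitely many places $v$ with $\alpha_v\neq 0$, let $U_v$ be the set of $(a,b)\in B(k_v)$ such that $\sE_{a,b}[n]\cong\mu_n\times\bZ/n\bZ$ over $k_v$. This set is open by the inverse function theorem, since it is the image of the $k_v$-points of the \'etale $B$-scheme $\operatorname{Isom}(\mu_n\times\bZ/n\bZ,\sE[n])$. To see that it is non-empty, take $t\in k_v^\times$ with $|t|_v<1$ and put $q=t^n$. The Tate curve $E_q$ over $k_v$ has a Galois equivariant uniformization
\[
E_q(\overline{k_v})\cong\overline{k_v}^{\,\times}/q^{\bZ};
\]
see \cite[Chapter V, \S\S1--2]{Silverman} for real $v$ and \cite[Theorem V.3.1]{Silverman} for finite $v$. Hence $E_q[n]\cong\mu_n\times t^{\bZ}/q^{\bZ}\cong\mu_n\times\bZ/n\bZ$, and a short Weierstrass equation for $E_q$ gives a point of $U_v$.

By Theorem~\ref{thm:hilbert}, some $(a,b)\in B(k)$ has connected fiber in $\sY$ and lies in every $U_v$. For $E=\sE_{a,b}$, these two properties are exactly (i) and (ii).
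\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Represent the class by a central simple algebra of degree at least $3$, passing to a matrix algebra if necessary. Its Severi--Brauer variety $X$ contains a genus $1$ curve $C$ by Theorem~\ref{thm:main}. Then $X$ has a $k(C)$-point, so the class vanishes over $k(C)$.
\end{proof}

\end{document}
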